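\documentclass[11pt, reqno, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\fine}{\mathrm{fine}}
\newcommand{\Hc}{\mathcal H^{n-1}_{\infty}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Fine distortion and the rank of $\tfrac{dDf}{d|Df|}$]
{Fine distortion and the rank of $\tfrac{dDf}{d|Df|}$:\\
a short proof without the rank one theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lahti proved that for $f\in\BV(\R^n;\R^n)$, the set where the fine distortion
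number $H_{f^*}^{\fine}$ is finite and the set where $\tfrac{dDf}{d|Df|}$ has
full rank differ by a $|Df|$-null set. We give a short proof from textbook
properties of BV functions. It does not use Alberti's rank one theorem, and it
does not split $Df$ into absolutely continuous, Cantor, and jump parts.
\end{abstract}

\maketitle

\section{Introduction}

Quasiconformality of a homeomorphism of $\R^n$, $n\ge 2$, can be expressed
analytically, through its derivative, or metrically, through the way it
distorts small balls; see e.g. \cite[Theorem 9.8]{HKST}. For a mapping that is
merely of bounded variation the metric distortion says little, since the mapping
may be unbounded in every ball. Lahti \cite{L-rank} repaired this by allowing a
thin set to be discarded. For $x\in U\subset\R^n$ and $r>0$, put
\begin{align*}
L_{f,U}(x,r)&:=\sup\{|f(y)-f(x)|\colon y\in U,\ |y-x|\le r\},\\
l_{f,U}(x,r)&:=\inf\{|f(y)-f(x)|\colon y\in U,\ |y-x|\ge r\},
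\end{align*}
and $H_{f,U}(x,r):=L_{f,U}(x,r)/l_{f,U}(x,r)$. This quotient counts as $\infty$
when $L_{f,U}(x,r)=\infty$ or $l_{f,U}(x,r)=0$, and $|f(y)-f(x)|$ counts as
$\infty$ unless both values lie in $\R^n$. The \emph{fine distortion number} is
\[
H_f^{\fine}(x):=\inf\Big\{\limsup_{r\to 0}H_{f,U}(x,r)\colon
U\ni x\textrm{ is $1$-finely open}\Big\}.
\]
The fine topology and the precise representative $f^*$ are recalled in
Section \ref{sec:notation}. We give a new proof of the main theorem of
\cite{L-rank}, an earlier version of which is \cite[Theorem 6.3]{L-gen}.

\begin{theorem}[Lahti]\label{thm:rank}
Suppose $n\ge 2$ and $f\in\BV(\R^n;\R^n)$. Outside a $|Df|$-null set of points
$x\in\R^n$,
\[
H_{f^*}^{\fine}(x)<\infty\quad\Longleftrightarrow\quad
\tfrac{dDf}{d|Df|}(x)\textrm{ has full rank.}
\]
\end{theorem}

The proof in \cite{L-rank} treats the three parts of $Df$ separately. It relies
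on Alberti's rank one theorem \cite{Al}, on fine differentiability \cite{L-FQ},
and on quasi-semicontinuity of BV functions. Most of the work goes into the
Cantor part, where two types of blowup are analyzed.

We only ask whether the matrix $P=\tfrac{dDf}{d|Df|}(x)$ is invertible. If it
is, then any blowup of $f$ at $x$ is linear. Consequently a good scale is always
followed by another good scale, so $f$ is close to a multiple of $P$ at every
small scale, whether or not $Df$ is singular at $x$. If $P$ has a kernel, then
a blowup looks the same in each cube of an arbitrarily long row parallel to the
kernel. Finite distortion would let us pick one point in each cube so that the
values at these points are uniformly bounded and uniformly separated, which is
absurd.

Several ideas are borrowed. From \cite{L-rank} we take the use of lines that
miss a thin set, and the density argument for sets on which the distortion is
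uniformly controlled. A count of separated values also occurs there, in the
second case of the Cantor part. What is new is to carry out the count along the
kernel, where it settles all degenerate cases at once. Linear blowups are
combined with convergence in capacity in \cite[Theorem 1.2]{L-Al}, for a class
of injective planar mappings and along a sequence of scales; here we need
arbitrary BV mappings and all scales. Rigidity of blowups was used as a
substitute for Alberti's theorem, in a different problem, by Rindler \cite{Ri}.

\section{Notation and definitions}\label{sec:notation}

\subsection{Basic notation and definitions}

Throughout, $n\ge 2$, and $C$ stands for constants that depend on $n$ alone.
Balls are open, $2B$ is the ball concentric with $B$ of twice the radius,
$\omega_n:=\mathcal L^n(B(0,1))$, and $u_B$ is the mean of $u$ over $B$.
Matrices carry the Euclidean norm, so that $|Py|\le |P||y|$. The Hausdorff
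content of an arbitrary set $E\subset\R^n$ is
\[
\Hc(E):=\inf\Big\{\sum_i r_i^{n-1}\colon E\subset\bigcup_i B(x_i,r_i)\Big\},
\]
the covers being at most countable. It is countably subadditive, homogeneous of
degree $n-1$ under dilations, and zero on $\mathcal H^{n-1}$-null sets. By
projecting the balls of a cover, we see that
\begin{equation}\label{eq:projection}
\Hc(E)<\delta\ \Longrightarrow\
E\subset W\times\R\ \textrm{ for an open }W\subset\R^{n-1}\textrm{ with }
\mathcal L^{n-1}(W)<\omega_{n-1}\delta.
\end{equation}

\subsection{Radon measures}\label{sec:Radon}

Let $\mu$ be a finite positive Radon measure on $\R^n$ and let $g$ be a
$\mu$-integrable function, possibly vector-valued. By Besicovitch's
differentiation theorem \cite[Theorem 2.22, Corollary 2.23]{AFP}, $\mu$-a.e. $x$
satisfies
\begin{equation}\label{eq:Besicovitch}
\liminf_{r\to 0}\frac{\mu(B(x,r))}{r^n}>0
\quad\textrm{and}\quad
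\lim_{r\to 0}\fint_{B(x,r)}|g-g(x)|\,d\mu=0.
\end{equation}
If $S$ is a Borel set with $\mu(S)=0$, then by \cite[Theorem 2.56]{AFP},
\begin{equation}\label{eq:zero density}
\mu(B(y,r))=o(r^{n-1})\quad\textrm{as }r\to0,
\textrm{ for }\mathcal H^{n-1}\textrm{-a.e. }y\in S.
\end{equation}

Let $A\subset\R^n$ be any set, measurable or not. We call $x$ a
\emph{density point} of $A$ if
\[
\sup\{\mu(T)\colon T\subset B(x,r)\setminus A\textrm{ is Borel}\}
=o(\mu(B(x,r)))\quad\textrm{as }r\to 0.
\]
Then $\mu$-a.e. $x\in A$ is a density point of $A$. Indeed, take a Borel set
$\widehat A\supset A$ of least measure. Every Borel set $T$ disjoint from $A$
has $\mu(T\cap\widehat A)=0$, so it suffices to apply \eqref{eq:Besicovitch} to
$g=\chi_{\widehat A}$.

\subsection{Functions of bounded variation}\label{sec:BV}

Our reference is \cite[Chapter 3]{AFP}. We use the lower semicontinuity of the
variation on open sets under $L^1$-convergence, the compactness of the embedding
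$\BV_{\loc}\subset L^1_{\loc}$, and the Poincar\'e inequality and coarea formula
\[
\int_{B}|u-u_B|\,d\mathcal L^n\le Cr|Du|(B),
\qquad
|Du|(\Omega)=\int_{\R}|D\chi_{\{u>t\}}|(\Omega)\,dt,
\]
where $u\in\BV_{\loc}(\R^n)$, $B$ is a ball of radius $r$, and $\Omega$ is open.
Convergence $u_j\to u$ is \emph{strict} on $B$ if $u_j\to u$ in $L^1(B)$ and
$|Du_j|(B)\to|Du|(B)$.

The precise representative is $u^*(y):=\limsup_{r\to 0}u_{B(y,r)}$, taken
componentwise for vector-valued functions. Let $u\in\BV_{\loc}(\R^n)$. By
\cite[Theorem 3.78]{AFP}, for $\mathcal H^{n-1}$-a.e. $y$ there are real numbers
$u^{\pm}(y)$, possibly equal, and a hyperplane through $y$ that cuts $B(y,r)$
into halves $B^{\pm}(y,r)$ with
\begin{equation}\label{eq:half balls}
\lim_{r\to 0}\fint_{B^{\pm}(y,r)}|u-u^{\pm}(y)|\,d\mathcal L^n=0.
\end{equation}
At such a point, $u_{B(y,r)}\to u^*(y)=(u^+(y)+u^-(y))/2$. The measure $|Du|$
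gives no mass to $\mathcal H^{n-1}$-null sets \cite[Lemma 3.76]{AFP}.

\subsection{One-dimensional sections of BV functions}

Write points of $\R^n$ as $(z,t)\in\R^{n-1}\times\R$. Let
$u\in\BV_{\loc}(\R^n;\R^n)$, let $I$ be a bounded open interval, and let
$V_u(z):=|D(u(z,\cdot))|(I)$. By \cite[Theorems 3.103, 3.107, 3.108]{AFP}, the
function $V_u$ is measurable,
\begin{equation}\label{eq:slicing}
\int_G V_u\,d\mathcal L^{n-1}\le |Du|(G\times I)
\quad\textrm{for every Borel set }G\subset\R^{n-1},
\end{equation}
and for $\mathcal L^{n-1}$-a.e. $z$,
\begin{equation}\label{eq:oscillation}
|u^*(z,s)-u^*(z,t)|\le V_u(z)<\infty\quad\textrm{for all }s,t\in I.
\end{equation}

\subsection{Capacities and fine topology}

The capacity $\capa_1(E)$ is the infimum of $\Vert u\Vert_{W^{1,1}(\R^n)}$ over
functions $u$ that are at least $1$ on a neighborhood of $E$. A set $E$ is
\emph{$1$-thin} at $x$ if $\capa_1(E\cap B(x,r))=o(r^{n-1})$ as $r\to 0$. A set
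$U$ is \emph{$1$-finely open} if its complement is $1$-thin at each point of $U$.

\section{Preliminary results}

The four lemmas below are known in substance. We prove them, so that the whole
argument rests on the facts of Section \ref{sec:notation}. The first is a form
of the boxing inequality \cite{Gu}, with its usual proof.

\begin{lemma}\label{lem:weak type}
If $u\in\BV(\R^n)$ and $\eps>0$, then
$\Hc(\{|u^*|\ge\eps\})\le C|Du|(\R^n)/\eps$.
\end{lemma}
\begin{proof}
The coarea formula for $|u|$ gives $t\in(0,\eps)$ such that $F:=\{|u|>t\}$
satisfies $|D\chi_F|(\R^n)\le |Du|(\R^n)/\eps$. If $|u^*(y)|\ge\eps$ and
\eqref{eq:half balls} holds, then one of $|u^{\pm}(y)|$ exceeds $t$, so $F$ has
lower density at least $1/2$ at $y$. Since $\mathcal L^n(F)<\infty$, there is a
radius $r_y$ such that $F$ fills exactly a quarter of $B(y,r_y)$, and these
radii are bounded. The Poincar\'e inequality for $\chi_F$ gives
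$r_y^{n-1}\le C|D\chi_F|(B(y,r_y))$. The $5r$-covering theorem now yields the
claim.
\end{proof}

In particular $\Hc\le C\capa_1$. Conversely, cutoff functions show that
$\capa_1(B(y,r))\le Cr^{n-1}$ for $r\le1$, so by subadditivity
$\capa_1(E)\le C\Hc(E)$ whenever $\Hc(E)<1$. Hence
\begin{equation}\label{eq:thin}
E\textrm{ is $1$-thin at }x\quad\Longleftrightarrow\quad
\Hc(E\cap B(x,r))=o(r^{n-1})\ \textrm{ as }r\to 0.
\end{equation}
From now on we use only this description of thinness. The next lemma is
contained in \cite[Corollary 3.5]{L-Fed}.

\begin{lemma}\label{lem:fine nbhd}
If $E$ is $1$-thin at a point $x\notin E$, then some $1$-finely open set
$U\ni x$ is disjoint from $E$.
\end{lemma}
\begin{proof}
For $F\subset\R^n$, let $b_1F$ be the set of points where $F$ is not $1$-thin.
Suppose $F\subset\bigcup_iB(x_i,r_i)$ and the measure
$\nu:=\sum_i r_i^{n-1}\delta_{x_i}$ is finite. Let
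$S:=\R^n\setminus\bigcup_iB(x_i,2r_i)$, so that $\nu(S)=0$. If $y\in S$ and
$B(x_i,r_i)$ meets $B(y,r)$, then $|x_i-y|<r+|x_i-y|/2$, that is,
$x_i\in B(y,2r)$. Thus $\Hc(F\cap B(y,r))\le\nu(B(y,2r))$, and
\eqref{eq:zero density} gives $\mathcal H^{n-1}(S\cap b_1F)=0$. Taking the
infimum over covers, we get
\[
\Hc(b_1F)\le 2^{n-1}\Hc(F).
\]
Now let $U:=\R^n\setminus(E\cup b_1E)$, which contains $x$. For $y\in U$ and
$F:=E\cap B(y,r)$ we have $B(y,r)\setminus U\subset F\cup b_1F$. The content of
this set is at most $C\Hc(E\cap B(y,r))=o(r^{n-1})$.
\end{proof}

The following is an easy special case of \cite[Theorem 3.10]{L-SP}.

\begin{lemma}\label{lem:strict}
Suppose $u_j\in\BV_{\loc}(\R^n)$ converge to a linear function $u$, strictly on
every ball. Then $\Hc(B(0,1)\cap\{|u_j^*-u|>\eps\})\to0$ for every $\eps>0$.
\end{lemma}
\begin{proof}
By a finite covering, we may replace $B(0,1)$ with a ball $B$ so small that
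$u(2B)$ lies in an interval $[\alpha,\beta]$ of length $\eps/2$. Let
$\bar u_j:=\min\{\beta,\max\{\alpha,u_j\}\}$ and $v_j:=u_j-\bar u_j$. Then
$\bar u_j\to u$ and $v_j\to0$ in $L^1(2B)$. The coarea formula gives
\[
|Dv_j|(2B)=|Du_j|(2B)-|D\bar u_j|(2B),
\]
which tends to zero by strict convergence and lower semicontinuity. So if
$\eta\in C_c^1(2B)$ equals $1$ on $B$, then $|D(\eta v_j)|(\R^n)\to0$. On $B$ we
have $|u_j-u-\eta v_j|\le\eps/2$, and hence $|(\eta v_j)^*|\ge\eps/2$ wherever
$|u_j^*-u|>\eps$. Apply Lemma \ref{lem:weak type}.
\end{proof}

Finally we set up the blowups. Let $f\in\BV(\R^n;\R^n)$, $\mu:=|Df|$, and
$g:=\tfrac{dDf}{d|Df|}$. Call $x$ \emph{regular} if \eqref{eq:Besicovitch}
holds, the matrix $P:=g(x)$ has norm $1$, and $f_{B(x,r)}\to f^*(x)\in\R^n$ as
$r\to0$. By Sections \ref{sec:Radon} and \ref{sec:BV}, $\mu$-a.e. point is
regular. For a regular point $x$ and $j=0,1,\ldots$, define
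\[
B_j:=B(x,2^{-j}),\quad
\lambda_j:=\frac{2^{j(n-1)}\mu(B_j)}{\omega_n},\quad
f_j(y):=\frac{f(x+2^{-j}y)-f_{B_j}}{\lambda_j},\quad
\mu_j:=|Df_j|.
\]
Then $f_j$ has mean zero on $B(0,1)$, and
$\mu_j(T)=\omega_n\mu(x+2^{-j}T)/\mu(B_j)$ for Borel sets $T$. In particular,
\begin{equation}\label{eq:mass}
\mu_j(B(0,2^k))=\omega_n2^{k(n-1)}\lambda_{j-k}/\lambda_j
\quad\textrm{for all integers }k\le j.
\end{equation}
Call $j$ a \emph{record} if $4^i\lambda_i\le 4^j\lambda_j$ for all
$0\le i\le j$. By \eqref{eq:Besicovitch} we have $4^j\lambda_j\to\infty$, so
there are infinitely many records. They provide a quick way to obtain a nonzero
tangent measure, whose existence goes back to Preiss \cite{Pr}.

\begin{lemma}\label{lem:blowup}
Let $x$ be regular. Every sequence of records tending to infinity has a
subsequence along which, for some nonconstant $w\in\BV_{\loc}(\R^n;\R^n)$ with
$Dw=P|Dw|$,
\[
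f_j\to w\ \textrm{ in }L^1_{\loc},\qquad
\mu_j\to|Dw|\ \textrm{ locally weakly*},
\]
and $|Df_j-P\mu_j|(B)\to0$ for every ball $B$.
\end{lemma}
\begin{proof}
For a record $j$ and $0\le k\le j$, \eqref{eq:mass} gives
$\mu_j(B(0,2^k))\le\omega_n2^{k(n+1)}$. By the Poincar\'e inequality and
compactness, along a subsequence $f_j\to w$ in $L^1_{\loc}$ and $\mu_j\to\tau$
locally weakly*. Since $\mu_j(B(0,1))=\omega_n$, we have $\tau\neq0$. For fixed
$k\ge 0$, \eqref{eq:Besicovitch} gives
\[
|Df_j-P\mu_j|(B(0,2^k))=\mu_j(B(0,2^k))\fint_{B_{j-k}}|g-P|\,d\mu\to0.
\]
Thus $Dw=P\tau$, and $|Dw|=\tau$ because $|P|=1$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
For $M,N,k\in\N$, let $A_{M,N,k}$ be the set of points $y$ for which some set
$U\ni y$ satisfies
\begin{equation}\label{eq:uniform sets}
H_{f^*,U}(y,r)\le M\quad\textrm{and}\quad
\Hc(B(y,r)\setminus U)<r^{n-1}/N\qquad\textrm{for all }0<r<1/k.
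\end{equation}
There are countably many such sets. So $\mu$-a.e. $x$ is regular and is a
density point of every $A_{M,N,k}$ that contains it, where $\mu=|Df|$. We prove
the equivalence at each such $x$, in the notation of Lemma \ref{lem:blowup}.

\medskip
\textbf{Case 1: $P$ has full rank.}
We show that $H_{f^*}^{\fine}(x)\le 8/m$, where
$m:=\min_{|y|=1}|Py|\in(0,1]$.

\smallskip
\emph{Step 1: $f$ is almost linear at all small scales.}
Let $w$ be any limit given by Lemma \ref{lem:blowup}. We identify it by a
standard computation, cf. \cite[Lemma 3.2]{Ri}. The derivative of $v:=P^{-1}w$
is the identity matrix times $\tau:=|Dw|$. Given $k\in\{1,\ldots,n\}$, choose
$i\neq k$. Then, in the sense of distributions,
\[
D_k\tau=D_kD_iv^i=D_iD_kv^i=0.
\]
So $\tau$ is a multiple of $\mathcal L^n$, and in particular
$\mu_j(B)\to\tau(B)$ for every ball $B$. The normalizations on $B(0,1)$ force
$\tau=\mathcal L^n$ and $w(y)=Py$. This limit does not depend on the
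subsequence. Therefore, as $j\to\infty$ through all records,
\begin{equation}\label{eq:linear limit}
f_j\to w\ \textrm{ in }L^1(B),\quad
\mu_j(B)\to\mathcal L^n(B),\quad
|Df_j-P\mu_j|(B)\to0\qquad\textrm{for every ball }B.
\end{equation}
Taking $B=B(0,1/2)$ and using \eqref{eq:mass} with $k=-1$, we obtain
\begin{equation}\label{eq:ratios}
\frac{\lambda_{j+1}}{\lambda_j}\to\frac12
\quad\textrm{and}\quad
\frac{f_{B_{j+1}}-f_{B_j}}{\lambda_j}=(f_j)_{B(0,1/2)}\to0.
\end{equation}
Thus every sufficiently large record $j$ satisfies
$4^{j+1}\lambda_{j+1}>4^j\lambda_j$, which makes $j+1$ a record too. Hence all
large integers are records, and \eqref{eq:linear limit} and \eqref{eq:ratios}
hold as $j\to\infty$ without restriction.

Fix $j_0$ such that $\lambda_{j+1}\le\frac23\lambda_j$ for $j\ge j_0$. Then
\eqref{eq:ratios} also gives
\begin{equation}\label{eq:center}
|f_j^*(0)|=\frac{|f^*(x)-f_{B_j}|}{\lambda_j}
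\le\frac1{\lambda_j}\sum_{i\ge j}|f_{B_{i+1}}-f_{B_i}|\to0.
\end{equation}

\smallskip
\emph{Step 2: removing a thin set.}
By \eqref{eq:linear limit}, each component of $f_j$ converges to the
corresponding component of $w$ strictly on every ball. So by
Lemma \ref{lem:strict} and \eqref{eq:center}, the sets
\[
E_j:=\{y\colon 1/2\le|y|<1,\ |f_j^*(y)-f_j^*(0)-Py|>m/4\}
\]
satisfy $\Hc(E_j)\to0$. As in the proof of fine differentiability in
\cite{L-FQ}, we assemble them into one set
\[
E:=(\R^n\setminus B_{j_0})\cup\bigcup_{j\ge j_0}(x+2^{-j}E_j).
\]
It omits $x$, and it is $1$-thin at $x$ because for $j\ge j_0$,
\[
\Hc(E\cap B_j)\le\sum_{i\ge j}2^{-i(n-1)}\Hc(E_i)=o(2^{-j(n-1)}).
\]
Lemma \ref{lem:fine nbhd} gives a $1$-finely open set $U\ni x$ disjoint from
$E$. Then $U\subset B_{j_0}$, and
\[
m\lambda_j/4\le|f^*(y)-f^*(x)|\le2\lambda_j
\quad\textrm{for }y\in U\cap B_j\setminus B_{j+1},\ j\ge j_0.
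\]
Let $2^{-j-1}\le r<2^{-j}$ with $j\ge j_0$. Since $(\lambda_i)_{i\ge j_0}$
decreases, we get $L_{f^*,U}(x,r)\le2\lambda_j$ and
$l_{f^*,U}(x,r)\ge m\lambda_j/4$. Hence $H_{f^*}^{\fine}(x)\le8/m$.

\medskip
\textbf{Case 2: $P$ does not have full rank.}
Suppose, for a contradiction, that $H_{f^*}^{\fine}(x)<M$ for some $M\in\N$. By
\eqref{eq:thin}, for every $N$ there is then a $k$ with $x\in A_{M,N,k}$.

Choose orthonormal coordinates in the domain so that $Pe_1=0$ and $Pe_n\neq0$.
From now on $j$ runs through a subsequence given by Lemma \ref{lem:blowup},
chosen so that also $f_j^*\to w$ a.e. Since $D_1w=0$, we may take $w$ to be
independent of the first variable. Since $D_nw\neq0$, there is a bounded open
interval $I$ such that $|D_nw|(Q)>0$ for the cube $Q:=I^n$. Let $\rho:=\diam Q$
and consider the row of cubes
\[
Q_i:=Q+2i\rho e_1=:Z_i\times I,\qquad i=0,1,2,\ldots
\]
They are at distance at least $\rho$ from one another.

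\smallskip
\emph{Step 1: every cube contains many good segments.}
By Fubini's theorem, $f_j^*(\cdot,s)\to w(\cdot,s)$ a.e. in $\R^{n-1}$ for a.e.
$s\in I$. As $|D_nw|(Q)>0$, there are two such heights $s,t$ for which
$w(\cdot,s)\neq w(\cdot,t)$ on a subset of $Z_0$ of positive measure. Thus for a
small $a>0$, the inequalities
\[
|w(z,s)-w(z,t)|>2a\quad\textrm{and}\quad|w(z,s)|<1/a
\]
hold on a subset of $Z_0$ of measure greater than $3a$. By translation
invariance the same is true in every $Z_i$.

Fix $i$. By Fatou's lemma, for large $j$ these inequalities hold with $f_j^*$ in
place of $w$, again on a subset of $Z_i$ of measure greater than $3a$. By
\eqref{eq:slicing} and weak* convergence, for large $j$ also
\[
\int_{Z_i}V_{f_j}\,d\mathcal L^{n-1}\le\mu_j(Q_i)
\le|Dw|(\overline{Q_i})+1=|Dw|(\overline Q)+1=:\Lambda,
\]
so that $V_{f_j}\le\Lambda/a$ in $Z_i$ outside a set of measure at most $a$. Put
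$b:=(1+\Lambda)/a$. In view of \eqref{eq:oscillation}, for all large $j$ there
is a Borel set $G_i\subset Z_i$, depending on $j$, such that
$\mathcal L^{n-1}(G_i)>2a$ and every $z\in G_i$ satisfies
\begin{equation}\label{eq:good}
2a<|f_j^*(z,s)-f_j^*(z,t)|\le V_{f_j}(z)
\quad\textrm{and}\quad
|f_j^*|\le b\ \textrm{ on }\{z\}\times I.
\end{equation}
The numbers $a$ and $b$ depend on neither $i$ nor $j$.

\smallskip
\emph{Step 2: choosing one point in each cube.}
Take $K\in\N$ so large that among any $K$ points of $\overline B(0,b)$, some two
are at distance less than $a/M$. The set $\Omega:=Q_1\cup\dots\cup Q_K$ has
diameter less than $R:=2K\rho$. Take $N$ with $\omega_{n-1}R^{n-1}/N\le a/K$,
and then $k$ with $x\in A_{M,N,k}$. Finally, fix $j$ so large that
$2^{-j}R<1/k$, that the sets $G_1,\ldots,G_K$ exist, and that
\begin{equation}\label{eq:meets}
\textrm{every Borel set }T\subset\Omega\textrm{ with }\mu_j(T)\ge 2a^2
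\textrm{ meets }A:=2^j(A_{M,N,k}-x).
\end{equation}
The last requirement can be met because $x$ is a density point of $A_{M,N,k}$
and the measures $\mu_j$ are uniformly bounded on each ball centered at the
origin.

Let $y\in A\cap\Omega$. Rescaling \eqref{eq:uniform sets}, we find a set
$U_y\ni y$ with $H_{f_j^*,U_y}(y,\rho)\le M$ and
$\Hc(\Omega\setminus U_y)<R^{n-1}/N$. By \eqref{eq:projection}, there is an open
set $W_y\subset\R^{n-1}$ with
\begin{equation}\label{eq:bad lines}
\mathcal L^{n-1}(W_y)<a/K\quad\textrm{and}\quad
\Omega\setminus(W_y\times\R)\subset U_y.
\end{equation}
Now choose successively, for $i=1,\ldots,K$, points
\[
y_i\in A\cap T_i,\quad\textrm{where}\quad
T_i:=\Big(G_i\setminus\bigcup_{h<i}W_{y_h}\Big)\times I.
\]
This is possible by \eqref{eq:meets}: the base of $T_i$ has measure at least
$a$, so \eqref{eq:slicing} and \eqref{eq:good} give $\mu_j(T_i)\ge2a^2$.

Let $1\le h<i\le K$ and write $U:=U_{y_h}$. Pick $z\in G_h\setminus W_{y_h}$. By
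\eqref{eq:bad lines}, the points $(z,s)$ and $(z,t)$ belong to $U$. They lie in
$Q_h$, hence within distance $\rho$ of $y_h$, and so \eqref{eq:good} gives
$L_{f_j^*,U}(y_h,\rho)\ge a$. Again by \eqref{eq:bad lines} we have $y_i\in U$,
while $|y_i-y_h|\ge\rho$. Therefore
\[
a\le L_{f_j^*,U}(y_h,\rho)\le M\,l_{f_j^*,U}(y_h,\rho)
\le M|f_j^*(y_i)-f_j^*(y_h)|.
\]
Thus the $K$ points $f_j^*(y_1),\ldots,f_j^*(y_K)$, which lie in
$\overline B(0,b)$ by \eqref{eq:good}, are at mutual distances at least $a/M$.
This contradicts the choice of $K$, and so $H_{f^*}^{\fine}(x)=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al}G. Alberti,
\textit{Rank one property for derivatives of functions with bounded variation},
Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), no. 2, 239--274.

\bibitem{AFP}L. Ambrosio, N. Fusco, and D. Pallara,
\textit{Functions of bounded variation and free discontinuity problems},
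Oxford Mathematical Monographs, Oxford University Press, New York, 2000.

\bibitem{Gu}W. Gustin,
\textit{Boxing inequalities},
J. Math. Mech. 9 (1960), 229--239.

\bibitem{HKST}J. Heinonen, P. Koskela, N. Shanmugalingam, and J. Tyson,
\textit{Sobolev classes of Banach space-valued functions and quasiconformal
mappings},
J. Anal. Math. 85 (2001), 87--139.

\bibitem{L-Fed}P. Lahti,
\textit{A Federer-style characterization of sets of finite perimeter on metric
spaces},
Calc. Var. Partial Differential Equations 56 (2017); arXiv:1612.06286.

\bibitem{L-Al}P. Lahti,
\textit{Alberti's rank one theorem and quasiconformal mappings in metric measure
spaces},
arXiv:2303.09157.

\bibitem{L-FQ}P. Lahti,
\textit{Finely quasiconformal mappings},
arXiv:2211.12802.

\bibitem{L-gen}P. Lahti,
\textit{Generalized Lipschitz numbers, fine differentiability, and
quasiconformal mappings},
arXiv:2202.05566.

\bibitem{L-rank}P. Lahti,
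\textit{Quasiconformal mappings and the rank of $\tfrac{dDf}{d|Df|}$ for
$f\in\BV(\R^n;\R^n)$},
arXiv:2406.05824.

\bibitem{L-SP}P. Lahti,
\textit{Strict and pointwise convergence of BV functions in metric spaces},
J. Math. Anal. Appl. 455 (2017); arXiv:1612.06447.

\bibitem{Pr}D. Preiss,
\textit{Geometry of measures in $\R^n$: distribution, rectifiability, and
densities},
Ann. of Math. (2) 125 (1987), 537--643.

\bibitem{Ri}F. Rindler,
\textit{Lower semicontinuity and Young measures in BV without Alberti's rank-one
theorem},
Adv. Calc. Var. 5 (2012), 127--159; arXiv:1010.0242.

\end{thebibliography}
\end{document}
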